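\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,url}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{exam}[equation]{Example}
\newtheorem{ntn}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newtheorem{caution}[equation]{Caution}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\iso}{\xrightarrow{\sim}}

\begin{document}
\title{Star products and PBW theorems for pre-Lie algebras via set partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a linear retraction of the enveloping algebra $U\g$ onto a Lie algebra $\g$, a sum over set partitions defines a coalgebra isomorphism $U\g\to\Sym\g$. A pre-Lie product supplies such a retraction. This gives a short proof of the star product and PBW theorems for pre-Lie algebras, over any commutative ring and in abelian symmetric monoidal categories. The proof needs no earlier PBW theorem, no twisted algebras, and no preliminary action of $\g$ on $\Sym\g$. We also show that the uniqueness assertion of the star product theorem is false as stated in positive characteristic, and we prove it with the missing condition added.
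\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Star products and pre-Lie algebras}
The Hopf algebra dual to the renormalization algebra of Connes and Kreimer \cite{CK} is a symmetric algebra on rooted trees, with its product deformed by grafting. Grafting is a pre-Lie product \cite{CL}, and Oudom and Guin \cite{OG} showed that every pre-Lie product gives a deformation of this kind. Gan and Schedler \cite{GS}, working dually, and Schedler \cite{Sch} characterized these deformations by conditions on degrees. Our purpose is to give a simpler proof of this result and of the accompanying PBW theorem.

Fix a commutative ring $\kk$ and a $\kk$-module $\g$. A (right) \emph{pre-Lie product} on $\g$ is a bilinear operation $\circ$ such that
\begin{equation}\label{plax}
(x\circ y)\circ z-(x\circ z)\circ y=x\circ\{y,z\},
\qquad\text{where } \{y,z\}:=y\circ z-z\circ y.
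\end{equation}
The bracket $\{\,,\}$ is then a Lie bracket. By a \emph{star product} we mean an associative bilinear product $*$ on $\Sym\g$, with unit $1$,\footnote{By (ii) no other unit is possible: the map $a\mapsto a*1$ is injective, and it sends both $1$ and the unit to $1$.} such that
\begin{enumerate}
\item[(i)] $(\Sym\g,*,\Delta)$ is a bialgebra, where $\Delta$ is the standard coproduct;
\item[(ii)] $a*b\in ab+\Sym^{<m+n}\g$ for $a\in\Sym^m\g$ and $b\in\Sym^n\g$;
\item[(iii)] $(\Sym^m\g)*\Sym\g\subseteq\Sym^{\ge m}\g$ for all $m$.
\end{enumerate}
By (ii) and (iii), for $a\in\Sym^m\g$ and $x\in\g$ we can write
\begin{equation}\label{circ}
a*x=ax+a\circ x,\qquad\text{with } a\circ x\in\Sym^m\g .
\end{equation}

\begin{thm}\label{main}
Let $\kk$ be any commutative ring and $\g$ any $\kk$-module.
\begin{enumerate}
\item[(a)] For every star product, the operation $\circ:\g\otimes\g\to\g$ given by \eqref{circ} is pre-Lie.
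\item[(b)] Every pre-Lie product on $\g$ arises in this way from exactly one star product satisfying
\begin{enumerate}
\item[(iv)] $(ab)\circ x=(a\circ x)b+a(b\circ x)$ for all $a,b\in\Sym\g$ and $x\in\g$.
\end{enumerate}
\item[(c)] Suppose that, for each $m\ge2$, $\Sym^m\g$ has no nonzero primitive element. Then every star product satisfies \textup{(iv)}. This applies if each such $\Sym^m\g$ has no $m$-torsion, for instance if $\kk\supseteq\QQ$.
\end{enumerate}
\end{thm}

\begin{caution}\label{caution}
In \cite[Theorem 1.1.4]{Sch}, the bijection with pre-Lie products is asserted for all $\kk$ without condition (iv). The uniqueness half of that assertion is false. In the appendix we give two star products on $\mathbb F_p[x]$ that induce the same pre-Lie product. The gap is in the proof of \cite[Proposition 1.2.2]{Sch}, where (iv) is taken to be evident. Thus Theorem \ref{main} consists of the rest of that theorem, in full generality, together with a corrected uniqueness statement.
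\end{caution}

\subsection{PBW theorems and the partition formula}
For a Lie algebra $\g$, let $F_n\subseteq U\g$ be the span of the products of at most $n$ elements of $\g$, and let $\sigma:\Sym\g\to\gr U\g$ be the canonical surjection of algebras. The construction behind Theorem \ref{main} also yields \cite[Corollary 1.3.1]{Sch}, which needs no correction.

\begin{cor}\label{pbw}
For the Lie algebra $\g$ of a pre-Lie algebra over any commutative ring, $\sigma$ is an isomorphism, and it lifts to a coalgebra isomorphism $\Sym\g\iso U\g$.
\end{cor}

Both results come from a lemma in which pre-Lie algebras play no part.

\begin{ntn}
A \emph{word} $w=x_1\cdots x_n$ is a pure tensor in the tensor algebra $T\g$. We use the same notation for its image in $U\g$. For $B\subseteq\{1,\dots,n\}$, the subword $w_B$ consists of the letters in the positions $B$, in their original order. A \emph{partition of $w$} is a partition of its set of positions into nonempty blocks. The empty word has one partition, with no blocks.
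\end{ntn}

\begin{lemma}\label{key}
Let $\g$ be a Lie algebra over $\kk$, and let $r:U\g\to\g$ be a $\kk$-linear map with $r(x)=x$ for all $x\in\g$. Then
\begin{equation}\label{psi}
\Psi(w):=\sum_{P\text{ a partition of }w}\ \prod_{B\in P}r(w_B)
\end{equation}
defines a coalgebra isomorphism $\Psi:U\g\iso\Sym\g$. It maps $F_n$ onto $\Sym^{\le n}\g$, and $\gr\Psi$ is inverse to $\sigma$.
\end{lemma}

For a pre-Lie algebra, $r$ will multiply the letters of a word from left to right, so that, for example,
\[
\Psi(xyz)=xyz+(x\circ y)z+(x\circ z)y+x(y\circ z)+(x\circ y)\circ z .
\]
The star product is the product of $U\g$, carried over by $\Psi$.

\subsection{Earlier proofs}
Oudom and Guin \cite[\S2]{OG} extend $\circ$ recursively to all of $\Sym\g$ and reach associativity through a series of inductions. Schedler \cite{Sch} constructs $\Psi^{-1}$ degree by degree, assuming that $\sigma$ is bijective. He removes this assumption by passing to twisted Lie algebras and applying Stover's PBW theorem \cite{St}.

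The shortest earlier argument that we know is the one given by Bandiera \cite[\S3]{Ban} in characteristic zero and by Grinberg \cite{Gri} over any ring. It has three parts. One computes commutators of derivations and multiplication operators to make $\Sym\g$ a $\g$-module. One checks that $\g$ acts by coderivations, and deduces inductively that acting on $1$ is a coalgebra map $U\g\to\Sym\g$. Finally, one compares leading terms.

We keep only the last part, which goes back to \cite{OG}. The module structure is not needed, because \eqref{psi} gives the map outright, and its two required properties amount to regrouping the terms of a sum. The construction uses the pre-Lie identity just once, inside $\g$ itself, to see that $r$ is well defined. This also isolates the reason for the PBW theorem: $\g$ is a direct summand of $U\g$ (see Remark \ref{converse}).

The formula itself is not new. When $\kk\supseteq\QQ$ and $r(1)=0$, it is the convolution exponential of $r$, familiar from the expression of moments by cumulants. For post-Lie algebras, and hence for pre-Lie algebras, Ebrahimi-Fard, Mencattini, and Munthe-Kaas \cite[\S2]{EMM} derive it as a description of the isomorphism, once the star product is available. Our contribution is to take it as the definition, for an arbitrary retraction, and to prove the theorem from it. In symmetric tensor categories, the bijectivity of $\sigma$ for a Lie subalgebra that is a direct summand of an associative algebra appears in \cite[Lemma 2.4]{ACE}. There it is deduced from the PBW theorem for associative algebras \cite{Eti}.

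\subsection{Outline of paper}
We prove Lemma \ref{key} in \S\ref{keysec}, and Theorem \ref{main} and Corollary \ref{pbw} in \S\ref{mainsec}. In \S\ref{catsec} we show that the same proofs give the categorical and twisted versions. The appendix contains the counterexample announced in Caution \ref{caution}. None of the results cited above is used in the proofs.

\section{The PBW theorem from a retraction}\label{keysec}

\subsection{Proof of Lemma \ref{key}}
The right side of \eqref{psi} is multilinear in the letters, so it defines $\Psi$ on $T\g$.

\smallskip
\emph{Step 1: $\Psi$ descends to $U\g$.} Let $u,v$ be words and $x,y\in\g$. We must show that
\begin{equation}\label{rel}
\Psi(uxyv)-\Psi(uyxv)=\Psi(u\{x,y\}v).
\end{equation}
Match the partitions of $uxyv$ with those of $uyxv$ by exchanging the positions of $x$ and $y$. If $x$ and $y$ lie in different blocks, the two terms are equal and cancel. The partitions with $x$ and $y$ in the same block correspond, by merging these two positions, to all the partitions of $u\{x,y\}v$. For each of these, the three terms agree except in the factor coming from that block. For this factor we have
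\[
r(u_0xyv_0)-r(u_0yxv_0)=r(u_0\{x,y\}v_0),
\]
where $u_0,v_0$ are subwords of $u,v$, because $r$ is defined on $U\g$. This proves \eqref{rel}.

\smallskip
\emph{Step 2: $\Psi$ is a coalgebra map.} In both $U\g$ and $\Sym\g$, the coproduct of a product of elements of $\g$ is the sum over all ways of sending each factor to the left or to the right. So $\Delta\Psi(w)$ is obtained by partitioning $w$ and then sending each block left or right. On the other hand, $(\Psi\otimes\Psi)\Delta(w)$ is obtained by sending each letter left or right and then partitioning both sides. These sums have the same terms. The counit is preserved since $\Psi(1)=1$ and $\Psi(w)$ has no constant term for nonempty $w$.

\smallskip
\emph{Step 3: $\Psi$ is invertible.} For $w=x_1\cdots x_n$, the partition into singletons contributes $x_1\cdots x_n\in\Sym^n\g$, and all other partitions contribute in lower degree. Hence $\Psi(F_n)\subseteq\Sym^{\le n}\g$ and $(\gr\Psi)\sigma=\Id$. As $\sigma$ is onto, $\sigma$ and $\gr\Psi$ are inverse isomorphisms. By the five lemma and induction, $\Psi:F_n\to\Sym^{\le n}\g$ is an isomorphism for every $n$. Therefore so is $\Psi$. \qed

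\begin{rem}\label{converse}
The hypothesis of the lemma is also necessary. If a coalgebra isomorphism $\Phi:\Sym\g\iso U\g$ lifts $\sigma$, then $\Phi(x)-x$ is a scalar for $x\in\g$, and the counit shows that this scalar is zero. So $\Phi^{-1}$ followed by projection to degree one is a retraction onto $\g$.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{mainsec}
Condition (ii) alone implies, by induction on degree, that the elements $x_1*\cdots*x_n$ with $n\ge0$ and $x_i\in\g$ span $\Sym\g$. Thus $*$ is determined by the operators $a\mapsto a*x$ for $x\in\g$, and any submodule stable under these operators is a right ideal.

\subsection{Existence, and Corollary \ref{pbw}}\label{exsec}
Let $\circ$ be a pre-Lie product. Define $r:T\g\to\g$ by
\begin{equation}\label{rdef}
r(1)=0,\qquad r(x)=x,\qquad r(wx)=r(w)\circ x\quad\text{for nonempty words } w .
\end{equation}
Then $r$ kills $u(xy-yx-\{x,y\})$ for every word $u$. For empty $u$ this is the definition of the bracket, and otherwise it is \eqref{plax} for the triple $r(u),x,y$. By \eqref{rdef}, the value remains zero when letters are appended on the right. So $r$ descends to $U\g$, and Lemma \ref{key} applies. This proves Corollary \ref{pbw}.

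Set $a*b:=\Psi\bigl(\Psi^{-1}(a)\Psi^{-1}(b)\bigr)$. By the lemma, (i) and (ii) hold. For $x\in\g$, let $D_x$ be the derivation of the commutative algebra $\Sym\g$ extending $y\mapsto y\circ x$. In a partition of $wx$, the last letter either stands alone or joins a block $B$ of a partition of $w$. In the second case it changes the factor $r(w_B)$ to $r(w_B)\circ x$. Thus $\Psi(wx)=\Psi(w)x+D_x\Psi(w)$, that is,
\begin{equation}\label{lastletter}
a*x=ax+D_xa .
\end{equation}
This shows that $\Sym^{\ge m}\g$ is a right ideal, which is (iii). It also gives (iv), and shows that $*$ induces the original product $\circ$ on $\g$.

\subsection{The converse and uniqueness}
Let $*$ be any star product. By \eqref{circ}, $y*z-z*y=\{y,z\}$ for $y,z\in\g$, so associativity gives
\[
(x*y)*z-(x*z)*y=x*\{y,z\}.
\]
Modulo the right ideal $\Sym^{\ge2}\g$, this reads \eqref{plax}. This proves (a).

If (iv) holds, then $a\mapsto a\circ x$ is a derivation, so it equals $D_x$. Hence the pre-Lie product determines the operators $a\mapsto a*x$, and therefore determines $*$. This completes the proof of (b).

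\subsection{When (iv) is automatic}
Let $*$ be any star product, and let $\star$ be the one constructed in \S\ref{exsec} from its pre-Lie product. Fix $x\in\g$ and put $N_x(a):=a*x-a\star x$. By \eqref{circ}, $N_x$ preserves degree and vanishes in degrees $0$ and $1$. Since $x$ is primitive, condition (i) for the two products gives
\[
\Delta N_x=(N_x\otimes\Id+\Id\otimes N_x)\Delta .
\]
So if $N_x$ vanishes in degrees less than $m$, where $m\ge2$, it sends $\Sym^m\g$ to primitive elements of degree $m$. Under the hypothesis of (c), induction gives $N_x=0$, and thus $*=\star$.

Finally, the component $\Sym^m\g\to\Sym^{m-1}\g\otimes\g$ of $\Delta$, followed by ordinary multiplication, is $m\Id$. Hence a primitive element of degree $m\ge2$ is killed by $m$. This proves (c). \qed

\section{Categorical generalization}\label{catsec}

\subsection{Symmetric monoidal categories}
Let $\cC$ be an abelian symmetric monoidal category, with symmetry $\beta$. We assume that $\cC$ has countable direct sums, and that $\otimes$ preserves these sums and cokernels in each variable. This is how we read the assumption on limits in \cite[\S4.7]{Sch}: it is what the usual constructions of the bialgebras $T\g$, $\Sym\g$, and $U\g$ require. That the construction of $*$ extends to this setting was already remarked in \cite[\S2]{OG}.

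\begin{thm}\label{cat}
Lemma \ref{key}, Theorem \ref{main}, and Corollary \ref{pbw} hold for objects $\g$ of $\cC$. Here \textup{(iv)} is an equality of morphisms on $\Sym\g\otimes\Sym\g\otimes\g$, and the hypothesis of \textup{(c)} means that the reduced coproduct is a monomorphism on $\Sym^m\g$ for each $m\ge2$.
\end{thm}

\begin{proof}
In every term of every formula above, each letter occurs exactly once. So a letter may be read as a tensor factor, and a rearrangement of letters as the corresponding symmetry.

Explicitly, let $r_n:\g^{\otimes n}\to\g$ be induced by $r$. The term of \eqref{psi} indexed by $P=\{B_1,\dots,B_k\}$ is the composite
\[
\g^{\otimes n}\iso\g^{\otimes|B_1|}\otimes\cdots\otimes\g^{\otimes|B_k|}
\xrightarrow{\ r_{|B_1|}\otimes\cdots\otimes r_{|B_k|}\ }\g^{\otimes k}\longrightarrow\Sym^k\g ,
\]
where the first arrow sorts the factors into blocks. By naturality of $\beta$, this does not depend on the order of the blocks. The terms matched in Steps 1 and 2 are equal as morphisms, by coherence and naturality of $\beta$. Since $U\g$ is the quotient of $T\g$ by the images of the morphisms $\Id\otimes(\Id-\beta-\{\,,\})\otimes\Id$, we obtain a coalgebra morphism $\Psi:U\g\to\Sym\g$.

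In Step 3, let $F_n$ be the image of $T^{\le n}\g$ in $U\g$. Then $\sigma$ is an epimorphism with a left inverse, so it is invertible, and the five lemma applies as before. The inverses $\Sym^{\le n}\g\to F_n$ are compatible, and define $\Phi:\Sym\g\to U\g$ with $\Psi\Phi=\Id$. Moreover, $\Phi\Psi-\Id$ vanishes on each $F_n$, hence on the quotient $U\g$ of $\bigoplus_n\g^{\otimes n}$.

In \S\ref{mainsec}, definition \eqref{rdef} says that $r_0=0$, $r_1=\Id$, and, for $n\ge1$, $r_{n+1}$ is $r_n\otimes\Id$ followed by the pre-Lie product. The families $D_x$ and $N_x$ become morphisms $\Sym\g\otimes\g\to\Sym\g$. The first is defined by $\sum_i x_1\cdots(x_i\circ x)\cdots x_m$, which is $S_m$-invariant and so descends from $\g^{\otimes m}\otimes\g$ to $\Sym^m\g\otimes\g$. The spanning statement says that the morphism $T\g\to\Sym\g$ given by iterating $*$ is an epimorphism. It remains one after tensoring with any object, and so does $\g^{\otimes m}\to\Sym^m\g$. Thus identities and inclusions can still be checked on products of letters. With these readings, the arguments of \S\ref{mainsec} apply as written.
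\end{proof}

\subsection{Twisted pre-Lie algebras}
Theorem \ref{cat} covers superalgebras and differential graded algebras, and (iv) is automatic whenever $\cC$ is $\QQ$-linear. It also covers twisted algebras, which are algebras in the category of symmetric sequences $(\g_n)_{n\ge0}$ of $\kk$-modules.

\begin{exam}
For a symmetric sequence with $\g_0=0$, condition (iv) is automatic over every ring. Indeed, $(\g^{\otimes m})_n$ is a direct sum indexed by the ordered partitions of $\{1,\dots,n\}$ into $m$ nonempty blocks, and $S_m$ permutes the summands freely. Hence the map $\sum_{\tau\in S_m}\tau:\Sym^m\g\to\g^{\otimes m}$ is injective. For $m\ge2$ this map is an iterate of the reduced coproduct, so (c) applies.
\end{exam}

\appendix
\section{A counterexample to uniqueness in characteristic $p$}
Let $\kk$ be a nonzero $\mathbb F_p$-algebra and let $\g=\kk x$ be free of rank one, so that $\Sym\g=\kk[x]$. The ordinary product is a star product inducing $\circ=0$ on $\g$. We construct a second one.

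Put $c_n:=\lfloor n/p\rfloor$, and define a linear operator $R$ on $\kk[x]$ by
\[
R(x^n):=x^{n+1}+c_nx^n .
\]
Write $n=pq+s$ with $0\le s<p$. Since $(1+t)^n=(1+t^p)^q(1+t)^s$, the coefficient $\binom ni$ vanishes in $\kk$ unless $i=pq'+s'$ with $0\le q'\le q$ and $0\le s'\le s$. In that case $c_i+c_{n-i}=c_n$. It follows that
\[
\Delta R=(R\otimes\Id+\Id\otimes R)\Delta,
\qquad\text{and so}\qquad
\Delta R^n(1)=\sum_{i=0}^n\binom ni R^i(1)\otimes R^{n-i}(1).
\]
Also, $R^n(1)$ is monic of degree $n$, with no constant term if $n>0$. Thus $X^n\mapsto R^n(1)$ is a coalgebra isomorphism $\kk[X]\iso\kk[x]$, where $X$ is primitive, and it preserves leading terms. Carrying over the product of $\kk[X]$ gives a product $*$ on $\kk[x]$ that satisfies (i) and (ii). We have $a*x=R(a)$, and $R$ preserves each ideal $(x^m)$, so (iii) holds too. However,
\[
x*x=x^2,\qquad\text{while}\qquad x^p*x=x^{p+1}+x^p .
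\]
So $*$ induces $\circ=0$ on $\g$, but it is not the ordinary product.

Tensoring with an ordinary symmetric algebra gives such an example for every $\g$ that has a free direct summand of rank one. In particular, over a field, conditions (i)--(iii) alone give a bijection with pre-Lie products if and only if the characteristic is zero or $\g=0$.

\end{document}
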